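\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\mathrm{vol}}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Determining All Convex Bodies with a Universal Point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An interior point of a convex body in $\R^d$ is $k$-universal if every $k$-dimensional section through it tiles $\R^k$. We determine all such points for all $2\le k<d$. They exist only when $d=3$, and the bodies are the tetrahedra, the pentahedra with two parallel facets, the parallelepipeds, the affinely regular octahedra, and one family of polyhedra with seven vertices. Wang's classification of universal tilers, which assumes that all cross-sections tile, follows already from the sections through three non-collinear interior points. For $k\ge3$ we prove that every polyhedron, convex or not, has through any given point a section that admits no tiling of any multiplicity.
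\end{abstract}

\noindent\textbf{2020 AMS Classification:} 52C20 52C22 52B10 52B45

\section{Introduction}

A compact set of positive volume in $\R^k$ is a {\em tiler} if some family of its congruent copies covers almost every point exactly once. It is a {\em multiple tiler} if some such family covers almost every point exactly $N$ times, for an integer $N\ge1$. The study of convex tilers in the plane goes back to Reinhardt~\cite{Rei18}, and the last case, that of pentagons, was settled with a computer by Rao~\cite{Rao17}. Zong~\cite{Zon18} surveys this history. For $k\ge3$ no classification is known.

One may also ask for solids that produce tilers in every possible way. Akiyama~\cite{Aki07} did so for developments of convex polyhedra. Wang~\cite{Wan11,Wan13} did so for cross-sections, calling a convex polyhedron in $\R^3$ a {\em universal tiler} when all its cross-sections are tilers. He obtained the following answer.

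\begin{thm}[Wang]\label{thm-Wang}
The universal tilers are the tetrahedra and the pentahedra with two parallel facets.
\end{thm}

We solve the problem in every dimension, using only the sections through a single point. By a {\em $k$-section} of a set we mean an intersection with a $k$-flat that has positive $k$-volume. Let $K\subset\R^d$ be a convex body and let $2\le k<d$. An interior point $o$ of $K$ is {\em $k$-universal} if all $k$-sections through $o$ are tilers. For $k=2$ we simply call it {\em universal}.

Theorem~\ref{main} lists all pairs $(K,o)$. None has $d\ge4$. In $\R^3$, besides Wang's polyhedra, there are the parallelepipeds and the affinely regular octahedra with their centres, and the affine images of
\begin{equation}\label{W}
W(a,b)=\{(x,y,z)\colon\ 0\le x\le a,\ 0\le y\le b,\ |z|\le x+y\}
\end{equation}
with the point $(1,1,0)$, where
\begin{equation}\label{ab}
a>1,\qquad b>1,\qquad \frac1a+\frac1b-\frac1{a+b}\ge1.
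\end{equation}
It follows that three non-collinear universal points force the conclusion of Theorem~\ref{thm-Wang}, while two points do not. For $k\ge3$ the non-existence holds for non-convex polyhedra, for points anywhere in space, and for multiple tilings.

Wang's proof starts from sections placed close to a facet and rotates them about their sides. This freedom is lost when all planes must contain $o$. We keep his idea of a slight rotation, but use axes through $o$, and combine it with two new steps. First, the angles of a generic section satisfy no rational relations except those forced by parallel facets. Second, this severely restricts the inner diagonals of the polyhedron. For $k\ge3$ we read the Dehn invariant of a section off the singularities of its dihedral angles, and then invert a Radon transform. Neither Theorem~\ref{thm-Wang} nor the classification of pentagonal tilers is used.

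Section 2 collects known facts and examines $W(a,b)$. Section 3 develops the tilting operation, and Section 4 applies it to polyhedra in $\R^3$. Section 5 treats sections of dimension at least three. The classification and its consequences are in Section 6.

\section{Preliminary}

We need the following part of Reinhardt's results~\cite{Rei18}; see also \cite{Bol63}, \cite{Niv78} and \cite[Section 2]{Zon18}.

\begin{thm}[Reinhardt]\label{thm-R}
Triangles, quadrilaterals, convex pentagons with two parallel sides, and centrally symmetric convex hexagons are tilers. A convex polygon with more than six sides is not. If a convex hexagon is a tiler, then it has two opposite sides that are parallel and of equal length, or its angles $V_1,\dots,V_6$, in a suitable cyclic order, satisfy $V_1+V_2+V_4=2\pi$ or $V_1=2\pi/3$.
\end{thm}

We also use a theorem of Klee~\cite{Kle59}: a convex body is a polytope if all its $2$-sections through one interior point are polygons.

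\begin{lem}\label{lem-closed}
Let $o$ be an interior point of a convex body $K$. If a dense set of $k$-flats through $o$ cut $K$ in tilers, then $o$ is $k$-universal. If $o$ is $k$-universal, then $K$ is a polytope.
\end{lem}

\pf The section depends continuously on the flat, and its inradius and diameter lie between positive constants. So in tilings by these sections the number of tiles meeting a given ball is uniformly bounded. By a diagonal argument, tilings by a convergent sequence of sections have a subsequence converging to a tiling by the limit. This gives the first claim. A convex tile is cut out by hyperplanes separating it from its finitely many neighbours, so it is a polytope. Klee's theorem now gives the second claim. \qed

A plane, or the section it cuts from a polyhedron, is {\em proper} if it contains no vertex of the polyhedron.

\begin{lem}\label{lem-W}
Let $a,b>1$ and $\kappa=1/a+1/b-1>0$. If \eqref{ab} holds, then $(1,1,0)$ is a universal point of $W(a,b)$. Otherwise some proper section through this point is a hexagon.
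\end{lem}

\pf Consider a proper plane $z=f(x,y)$, with $f$ affine and $f(1,1)=0$. By the symmetry $z\mapsto-z$ we may take $c=f(0,0)>0$. Put $\alpha=f(a,0)/a$ and $\beta=f(0,b)/b$. Then
\[
\alpha+\beta=\kappa c,\qquad f(a,b)=a\alpha+b\beta-(\alpha+\beta)/\kappa .
\]
The section is an affine image of the rectangle $[0,a]\times[0,b]$ cut by the inequalities $f\le x+y$ and $f\ge-x-y$. It is a hexagon if and only if each inequality removes exactly one corner. The first removes $(0,0)$.

Condition \eqref{ab} says that $1/\kappa\le a+b$. Assume this, and assume that the first inequality removes no other corner. Then $\alpha,\beta<1$. Since $\alpha+\beta>0$, we get $\alpha,\beta>-1$ and
\[
f(a,b)\ge-b\alpha-a\beta>-(a+b).
\]
Thus the second inequality removes no corner, and the section has at most five sides. Any five facets of $W(a,b)$ include a parallel pair, so the section is a tiler. By Lemma~\ref{lem-closed} the point is universal.

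If $1/\kappa>a+b$, take $\alpha=\beta$ slightly less than $1$. Then $f(a,b)<-(a+b)$, and the section is a hexagon. \qed

\section{The tilting operation}

In this section and the next, $P\subset\R^3$ is a convex polyhedron with a universal point $o$, which we take as the origin. Two vertices are {\em antipodal} if the segment joining them contains $o$. As in~\cite{BK99}, an {\em inner diagonal} is a segment joining two vertices that lie on no common facet.

Let $\Pi=u^\perp$ be a plane through $o$, and let $S=P\cap\Pi$ have $m$ vertices. The words ``above'' and ``below'' refer to the sign of $\ip{u}{\cdot}$. A side of $S$ is either a chord of a facet or an edge of $P$. In the latter case we call it an {\em edge-side}. Every vertex $v$ of $P$ in $\Pi$ has an edge going up and an edge going down. We call $v$ {\em thin} if it has exactly one of each, and then denote their other ends by $v^+$ and $v^-$. Otherwise $v$ is {\em thick}. A thin vertex has degree at least three, so it is an end of an edge-side.

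Let $\ell\subset\Pi$ be a line through $o$ that misses the vertices of $S$, and let $w\in\Pi$ be normal to $\ell$. {\em Tilting} $\Pi$ about $\ell$ means passing to $(u+\e w)^\perp$ for small $\e>0$. The new plane is proper, and it crosses exactly the following edges:
\begin{itemize}
\item the edges that cross $\Pi$, and the edge-sides cut by $\ell$;
\item the downward edges at vertices $v\in\Pi$ with $\ip wv>0$, and the upward edges at those with $\ip wv<0$.
\end{itemize}
Let $Z(w)$ be the cyclic list of the limits, as $\e\to0$, of the vertices of the tilted section. It consists of all vertices of $S$, possibly repeated, and the points where $\ell$ cuts edge-sides. A vertex is repeated in $Z(w)$ or $Z(-w)$ if and only if it is thick. By Theorem~\ref{thm-R}, we always have $|Z(w)|\le6$.

\begin{lem}\label{lem-angle}
Let $n_1,\dots,n_t\in\R^3$ be pairwise non-parallel, and let $\theta_j\in\R/\pi\Z$ be the direction of the line $n_j^\perp\cap u^\perp$ in the oriented plane $u^\perp$. For almost every unit vector $u$, no integers $m_j$ with $\sum m_j=0$, not all zero, satisfy $\sum m_j\theta_j\in\pi\Q$.
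\end{lem}

\pf Fix such integers, say with $m_1\ne0$. The sum $\sum m_j\theta_j$ does not depend on the reference direction. It is a real-analytic map to $\R/\pi\Z$ on the connected set of unit vectors parallel to no $n_j$. When $u$ runs round a small circle about the direction of $n_1$, the line $n_1^\perp\cap u^\perp$ makes a full turn and the other lines make none. So the map is not constant, and it takes each value on a null set. Only countably many values and integer vectors are involved. \qed

\begin{lem}\label{lem-56}
Consider a proper section through $o$.
\begin{itemize}
\item[(i)] If it is a pentagon, then two of the facets it meets are parallel.
\item[(ii)] If it is a hexagon, then at least two of its three pairs of opposite vertices lie on pairs of edges whose lines have the form $L$, $-L$.
\end{itemize}
In particular, if $|Z(w)|=6$, then at least two pairs of opposite entries of $Z(w)$ have the form $\{z,-z\}$.
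\end{lem}

\pf The unit normals of the proper planes through $o$ form finitely many open cells, and the planes of one cell cross the same edges. Let $u$ lie in the cell of the given section and satisfy Lemma~\ref{lem-angle} for the facet directions of $P$. Let $\theta_i$ now be the direction of the side between the angles $V_i$ and $V_{i+1}$. Then $V_i\equiv\theta_{i-1}-\theta_i \pmod\pi$.

(i) At a vertex of a tiling we have $\sum a_iV_i\in\{\pi,2\pi\}$ with integers $a_i\ge0$. If no two of the five facets are parallel, then Lemma~\ref{lem-angle} forces all $a_i$ to be equal. This is impossible, since $\sum V_i=3\pi$.

(ii) We have $V_1\equiv\theta_6-\theta_1$ and $V_1+V_2+V_4\equiv\theta_6-\theta_2+\theta_3-\theta_4$. Adjacent facets are not parallel, so neither expression cancels when terms from parallel facets are collected. By Lemma~\ref{lem-angle} and Theorem~\ref{thm-R}, two opposite sides are parallel and equal.

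Let $L_1,\dots,L_6$ be the lines of the crossed edges in cyclic order. Write $L_i=p_i+\R d_i$ with $0\ne p_i\perp d_i$, using the same $d_i$ for parallel lines. The vertex on $L_i$ is
\[
X_i=p_i-\frac{\ip{p_i}{u}}{\ip{d_i}{u}}\,d_i .
\]
For a suitable numbering, $X_1+X_4=X_2+X_5$ on a set of positive measure, hence identically in $u$. The poles must cancel. So the sum $p_1+p_4-p_2-p_5$ vanishes separately on each parallel class among $L_1,L_2,L_4,L_5$. No class is a single line, as $p_i\ne0$. A class of two lines with opposite signs would consist of equal lines, which is also impossible. Thus either $L_4=-L_1$ and $L_5=-L_2$, as required, or all four lines are parallel.

In the latter case each of the six facets met contains one of these lines, so all six crossed edges are parallel. Take a generic boundary point of the cell. Its plane contains one vertex or two antipodal vertices, and no edge. Choose $w$ so that tilting leads into the cell. Parallel edges have no common end, so each of these vertices occurs once in $Z(w)$, and hence at least twice in $Z(-w)$. This gives $|Z(-w)|\ge7$, which is impossible. \qed

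\begin{lem}\label{lem-edge}
Suppose that two edges lie on lines $L$ and $-L$, and that some line $\ell$ through $o$ meets both at interior points. Then the plane containing them cuts $P$ in a parallelogram with centre $o$ and four thin vertices. In particular, the two edges are negatives of each other.
\end{lem}

\pf The edges are parallel sides of the section $S$, so $m\ge4$. Tilting about $\ell$ gives $|Z(\pm w)|\ge m+2$. Hence $m=4$ and all vertices are thin. Write $S=prqs$, the given edges being $pr$ and $qs$. Then $Z(\pm w)=(p,z,r,q,-z,s)$. By Lemma~\ref{lem-56} we may assume that $s=-r$. Suppose that $q\ne-p$. By symmetry we may assume that $pr$ is longer than $qs$, so that $-q$ is interior to $pr$.

Some line through $o$ cuts $pr$ at a point $y$ between $-q$ and $p$, and cuts $rq$ at a point $y'$. If $rq$ were an edge, tilting about this line would give $(p,y,r,y',q,s)$, contrary to Lemma~\ref{lem-56}. So $r$ has degree three.

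Apply Lemma~\ref{lem-56}(ii) to the hexagons for $w$ and $-w$. Since $q\ne-p$, the lines $ss^-$ and $ss^+$ are the negatives of the lines $rr^+$ and $rr^-$. If $s$ had degree three, the facets containing the chords $rq$ and $sp$ would be parallel, and $pr$, $qs$ would have equal length. So $sp$ is an edge.

The line $rs$ passes through the interior of the trihedral cone at $r$. Hence some plane containing $r$, $s$ and no other vertex separates $p$ from $r^+$ and $r^-$. The three neighbours $p,s^+,s^-$ of $s$ then lie on one side of it. Tilt this plane so that $r$ falls on that side, and thus $s$ on the other. The resulting list contains $r$ twice, $s$ three times, and at least two further vertices. It has length at least seven, a contradiction. \qed

\begin{lem}\label{lem-diag}
Let $pq$ be an inner diagonal that misses $o$. Then the plane $opq$ cuts $P$ in a quadrilateral $prqs$ with the following properties: $p,r,q$ are thin, the only edge-sides are $pr$ and $rq$, the point $s$ is interior to an edge, and $o$ is interior to the triangle $pqs$.

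Consequently $p$ and $q$ have degree three and $r$ has degree four. No vertex is antipodal to $p$ or $q$. The facet at $p$ not containing $pr$ and the facet at $q$ not containing $qr$ share an edge.
\end{lem}

\pf The points $p,q$ are linearly independent, non-adjacent vertices of the section $S$, so $m\ge4$. If both are thick, we can choose $w$ so that both are repeated. Then $Z(w)=(p,p,r,q,q,s)$, and Lemma~\ref{lem-56} gives $q=-p$, which is false. So one of them is thin, and $S$ has an edge-side. Below, whenever $\ell$ cuts an edge-side at a point $z$, we choose $z$ so that $-z$ is not a vertex of $S$.

Suppose that $S$ has a thick vertex. Tilt about a line cutting an edge-side, in the direction that repeats this vertex. Then $m=4$, and $Z(w)$ consists of $z$ and five other entries, two of which coincide. By Lemma~\ref{lem-56}, the four entries other than $z$ and its opposite form a set symmetric about $o$. This set has at least three points, hence four. So $S=-S$, and again $q=-p$. Therefore $S$ has no thick vertex, and $p,q$ are ends of two different edge-sides.

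Tilting about a line that cuts an edge-side shows that $m\le5$. If $m=5$, Lemma~\ref{lem-56} shows that removing the vertex opposite an edge-side leaves four vertices symmetric about $o$. Two edge-sides give two such sets, whose intersection is a symmetric set of three points other than $o$. This is absurd, so $S$ is a quadrilateral $prqs$.

Suppose that two opposite sides, say $pr$ and $qs$, are edges. An open set of lines through $o$ cut both, and each gives a list $(p,z,r,q,z',s)$. Since $q\ne-p$, we have $z'=-z$ for all of them. Lemma~\ref{lem-edge} now gives $q=-p$, a contradiction. So we may name the vertices so that the edge-sides are exactly $pr$ and $rq$. Then $s$ is neither thin nor thick, so it is not a vertex of $P$.

Finally, if $o$ were interior to the triangle $prq$, some tilting would give $(p,z,r,z',q,s)$, contrary to Lemma~\ref{lem-56}. The consequences are read off from $S$; the shared edge is the one through $s$. \qed

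\section{Polyhedra with a universal point}

\begin{thm}\label{thm-hex}
If some proper section through $o$ is a hexagon, then $P$ is a parallelepiped or an affinely regular octahedron, and $o$ is its centre.
\end{thm}

\pf By Lemmas~\ref{lem-56} and~\ref{lem-edge}, some plane $\Pi$ cuts $P$ in a parallelogram with thin vertices $p,r,-p,-r$, in which $pr$ and its negative are edges. Let $A,B,C,D$ be the facets that have points above $\Pi$ and contain the successive sides, starting with $pr$. Only $B$ and $D$ can have points on both sides of $\Pi$.

By Lemma~\ref{lem-diag}, a vertex above $\Pi$ shares a facet with each of $\pm p,\pm r$. So it lies in each of $A\cup B$, $B\cup C$, $C\cup D$ and $D\cup A$, and hence in $A\cap C$ or $B\cap D$. If the planes of $A$ and $C$ meet above $\Pi$, they do so in a line parallel to $pr$, and every point of $P$ off this line is lower than the line. The analogous statement holds for $B$ and $D$. Thus either there is a single vertex above $\Pi$, or there are two, forming an edge $A\cap C$ or $B\cap D$. The same reasoning applies below $\Pi$.

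Call a vertex {\em paired} if its negative is a vertex. Tilt $\Pi$ in both directions about a line cutting $pr$, and apply Lemmas~\ref{lem-56}(ii) and~\ref{lem-edge} to the two hexagons. We find that
\begin{equation}\label{paired}
\text{one of $r^+,(-p)^+$ is paired, and one of $p^+,(-r)^+$ is paired.}
\end{equation}
If there is just one vertex on each side of $\Pi$, then $P$ is an affinely regular octahedron with centre $o$.

Otherwise we may assume that there are two vertices $x,x'$ above $\Pi$, with $x$ paired. By Lemma~\ref{lem-diag}, the vertices $-x$ and $x'$ share a facet. It crosses $\Pi$, so it is $B$ or $D$, and it does not contain $x$. Hence the edge $xx'$ is not $B\cap D$. So it is $A\cap C$, and
\[
r^+=(-p)^+\ne p^+=(-r)^+ .
\]
By \eqref{paired}, both $x$ and $x'$ are paired. Therefore $P=-P$, and its facets are $\pm A,\pm B,\pm C,\pm D$. As one of $B,D$ crosses $\Pi$, we have $D=-B$. So $P$ is a parallelepiped. \qed

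\begin{thm}\label{thm-nohex}
If no proper section through $o$ is a hexagon, then $P$ is a tetrahedron, or a pentahedron with two parallel facets, or an affine map takes $(P,o)$ to $(W(a,b),(1,1,0))$ with $a,b$ satisfying \eqref{ab}.
\end{thm}

\pf Now every list $Z(w)$ has length at most five.

\medskip\noindent{\it Step 1. There are no antipodal vertices.}
Suppose that $v,v'$ are antipodal. For a plane containing them and no other vertex, we have $m\ge4$ and
\[
10\ge|Z(w)|+|Z(-w)|=\deg v+\deg v'+2(m-2).
\]
So both degrees are three, $m=4$, and $|Z(\pm w)|=5$. It follows that $v$ and $v'$ have equally many edges above the plane. Turn the plane about the axis $vv'$ and compare the positions where these two counts rise and fall. We see that the edges at $v$ and at $v'$ lie in the same three half-planes bounded by the axis.

Since $m=4$, a generic half-plane bounded by the axis meets $P$ in a triangle. By continuity so do these three, and in each of them the two edges meet. Thus $P$ is a triangular bipyramid, and any two of its facets intersect. As $|Z(w)|=5$, this contradicts Lemma~\ref{lem-56}(i).

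\medskip\noindent{\it Step 2. The case without inner diagonals.}
If all pairs of vertices are adjacent, then $P$ is a tetrahedron. Otherwise take non-adjacent vertices $p,q$. In the section by the plane $opq$, the segment $pq$ is a side but not an edge-side. Some tilting gives a pentagon. This is clear if $m\ge4$, since $p$ is thick or an end of an edge-side. If $m=3$, we repeat both $p,q$ when both are thick; we repeat one and cut the edge-side at the other when just one is thick; and we tilt about the line parallel to $pq$ when both are thin. By Lemma~\ref{lem-56}(i), there are parallel facets $F,F'$.

Let these polygons have $i$ and $j$ vertices. Their normal cones divide the circle into $i$ and $j$ closed arcs, with $c$ common endpoints, say. Each vertex of $F$ shares a facet with each vertex of $F'$, so each arc of one division meets each arc of the other. At most $i+j-c$ pairs of arcs overlap, and at most $2c$ pairs only touch. Hence $ij\le i+j+c$, which forces $i=j=c=3$. So $F,F'$ are triangles with the same outer normals, and their convex hull is a pentahedron with three quadrilateral sides. The diagonals of these sides lie on the boundary of $P$, hence so do the sides. Thus $P$ is this pentahedron.

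\medskip\noindent{\it Step 3. The case with an inner diagonal $pq$.}
By Step 1, Lemma~\ref{lem-diag} applies to every inner diagonal. Take $\Pi$ and $prqs$ from that lemma. Let $X^\pm$ and $Y^\pm$ be the upper and lower facets along $pr$ and $rq$, respectively. Let $C,D$ be the facets containing $ps,qs$, and let $C\cap D=s^+s^-$ with $s^+$ above $\Pi$. Since $r$ has degree four, it is not an end of an inner diagonal. So every vertex lies on one of the facets $X^\pm,Y^\pm$ at $r$.

Tilt in both directions about a line cutting $pr$, and about a line cutting $rq$. We get four pentagons, each meeting all of our six facets except one of $X^+,X^-,Y^+,Y^-$. Parallel facets are disjoint, so the only possible parallel pairs are $(C,Y^\pm)$ and $(D,X^\pm)$. By Lemma~\ref{lem-56}(i), $C$ is parallel to one of $Y^\pm$, and $D$ to one of $X^\pm$. The two signs differ, because $s^+\in X^+\cup Y^+$ and $s^-\in X^-\cup Y^-$. We may therefore assume that
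\[
C\parallel Y^+,\qquad D\parallel X^- .
\]
Then $s^+\in C\cap X^+$, so $s^+=p^+$. Likewise $s^-=q^-$.

We claim that $q^+\in X^+$. If not, then $pq^+$ is an inner diagonal, since $q^+\in Y^+$ lies neither in $C$ nor in $X^-$. Lemma~\ref{lem-diag} gives a common neighbour $r'$ of $p$ and $q^+$ in the plane $opq^+$. We have $r'\ne r$, as $q^+\notin\Pi$. We have $r'\ne p^-$, as $s^+s^-$ is the only edge crossing $\Pi$. So $r'=s^+$. The facet at $p$ not containing $ps^+$ is $X^-$, and the facet at $q^+$ not containing $q^+s^+$ is $Y^+$. By the lemma they share an edge, whereas $X^-\cap Y^+=\{r\}$. This proves the claim.

Thus $q^+=r^+$, and symmetrically $p^-=r^-$. Now $r^+s^+=X^+\cap D$ and $r^-s^-=Y^-\cap C$ are edges. The six facets
\begin{gather*}
X^+=rps^+r^+,\qquad Y^+=rqr^+,\qquad Y^-=rqs^-r^-,\qquad X^-=rpr^-,\\
C=ps^+s^-r^-,\qquad D=qs^-s^+r^+
\end{gather*}
close up to form the whole boundary of $P$.

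Choose new affine coordinates, with origin $r$, in which $X^-,D,Y^+,C$ lie in the planes $x=0$, $x=a$, $y=0$, $y=b$, where $a,b>0$. Each of $X^+,Y^-$ contains exactly one end of the vertical edge $s^+s^-$. So these facets give constraints $g_2\le z\le g_1$, with $g_1,g_2$ linear forms in $x,y$. Both coefficients of $g_1-g_2$ are positive, because $X^-$ and $Y^+$ are two-dimensional. After a shear and a rescaling, $P$ has the form \eqref{W}.

Its inner diagonals join $(a,0,\pm a)$ to $(0,b,\mp b)$. By Lemma~\ref{lem-diag}, each is coplanar with $o$ and with $r$, the only vertex of degree four. So $o$ lies on both planes $z=\pm(x-y)$, and after a dilation $o=(1,1,0)$. Then $a,b>1$. Since $o$ is interior to the triangle $pqs$, we also have $1/a+1/b>1$. Lemma~\ref{lem-W} yields \eqref{ab}. \qed

\section{Sections of dimension at least three}

A {\em ridge} of a convex polytope is a face of codimension two. The next lemma is the vanishing of the Dehn invariant for tilers, due to Debrunner~\cite{Deb80} and to Lagarias and Moews~\cite{LM95}. Garber and Pak~\cite{GP20} treat multiple tilings of $\R^3$. We include the short argument for the form we need.

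\begin{lem}\label{lem-Dehn}
Let $k\ge3$, and let a multiple tiler in $\R^k$ be the union of finitely many convex $k$-polytopes $S_j$ with disjoint interiors. If $f\colon\R\to\R$ is $\Q$-linear and $f(\pi)=0$, then
\[
\sum_R\vol_{k-2}(R)\,f(\alpha_R)=0,
\]
where $R$ runs over the ridges of each $S_j$ and $\alpha_R$ is the dihedral angle.
\end{lem}

\pf An $N$-fold tiling is locally finite, and at each point the densities of the copies of the $S_j$ add up to $N$. Away from faces of dimension at most $k-3$, each density is $0$, $1/2$, $1$, or a dihedral angle divided by $2\pi$. So the values $f(\alpha_R)$ over the ridges through such a point add up to zero. Integrate this over a ball of radius $\rho$ with respect to $(k-2)$-dimensional measure. The number of tiles inside the ball has order $\rho^k$, and only $O(\rho^{k-1})$ tiles meet its boundary. Let $\rho\to\infty$. \qed

\begin{thm}\label{thm-high}
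Let $3\le k<d$, let $P\subset\R^d$ be a finite union of convex $d$-polytopes, and let $o$ be any point of $\R^d$. Then some $k$-section of $P$ through $o$ is not a multiple tiler.
\end{thm}

\pf Suppose not, and take $o$ as the origin. Pass to a $(k+1)$-dimensional subspace meeting the interior of $P$, and discard pieces of lower dimension. We may then assume that $d=k+1$, and that for almost every $u$ the set $P\cap u^\perp$ is null or a multiple tiler. Cut $P$ into convex $d$-polytopes $P_j$ with disjoint interiors. Facets and ridges below are those of the $P_j$, counted separately for each $j$.

\medskip\noindent{\it Step 1. Choice of a direction of ridges.}
Choose one unit normal $n$ for each parallel class of facets, and put $H_n=\{y\colon\ip ny=1\}$. A facet $F$ of this class has outer normal $\sigma n$ with $\sigma=\pm1$, and lies in a hyperplane $\ip n{\cdot}=h$. On $H_n$ define
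\[
c_n=\sum_{F\colon h\ne0}\mathrm{sgn}(\sigma h)\,|h|^{k-2}\,\mathbf 1_{F/h}.
\]
Integrating over the intervals in which the line $\R x$ meets the $P_j$ gives, for almost every $x$,
\[
(k-2)\int_{\R}|t|^{k-3}\,\mathbf 1_P(tx)\,dt=\sum_n|\ip nx|^{2-k}\,c_n\bigl(x/\ip nx\bigr).
\]
The left side is positive on an open set. So we can fix $n$ such that $c_n$ is not almost everywhere zero. This function is piecewise constant and has compact support. Hence its jump $J$ across some hyperplane $M$ of $H_n$ is not almost everywhere zero on $M$.

Let $E$ be the linear subspace parallel to $M$, and let $n,\nu$ be an orthonormal basis of the plane $U=E^\perp$. Consider the pairs $(F,R)$ in which $F$ is a facet of the class of $n$, and $R$ is a facet of $F$ parallel to $E$. Let $\tau\nu$, with $\tau=\pm1$, be the outer normal of $R$ in $F$. The outer normal of $R/h$ in $F/h$ is $\mathrm{sgn}(h)\tau\nu$. Thus, up to an overall sign,
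\begin{equation}\label{J}
J=\sum_{(F,R)\colon\ h\ne0,\ R/h\subset M}\sigma\tau\,|h|^{k-2}\,\mathbf 1_{R/h}.
\end{equation}

\medskip\noindent{\it Step 2. A relation of Hadwiger type.}
We show that, for almost every $u$,
\begin{equation}\label{Had}
\sum_{(F,R)}\sigma\tau\,\vol_{k-2}(R\cap u^\perp)=0 .
\end{equation}
For any ridge $R$, let $U_R$ be the plane spanned by the outer normals $n_R,n_R'$ of its two facets. Let $\alpha_R(u)$ be $\pi$ minus the angle between their orthogonal projections to $u^\perp$. When $u^\perp$ cuts $R$ transversally, this is the dihedral angle of the section at $R\cap u^\perp$.

These functions are real-analytic on the unit sphere with the planes $U_R$ removed, and this set is connected because $d\ge4$. Let $V$ be the $\Q$-span of the $\alpha_R$ and the constant $\pi$. It is countable, and each nonzero member vanishes only on a null set. So for almost every $u$, evaluation at $u$ is injective on $V$, and every $\Q$-linear map $V\to\R$ factors through it. Lemma~\ref{lem-Dehn} then gives, for almost every $u$,
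\begin{equation}\label{phi}
\sum_R\vol_{k-2}(R\cap u^\perp)\,\varphi(\alpha_R)=0
\end{equation}
for all $\Q$-linear $\varphi\colon V\to\R$ with $\varphi(\pi)=0$.

Orient $U$ by $(n,\nu)$. When $U_R=U$, name the normals so that $(n_R,n_R')$ is positively oriented. Take a positive orthonormal basis $(w_0,u_0)$ of $U$ such that $u_0$ lies in no $U_R\ne U$ and is parallel to no facet normal. Take a unit vector $e\in E$, and put
\[
u(t)=u_0\cos t+e\sin t,\qquad
\varphi(\alpha)=\frac{d}{dt}\Big|_{t=0+}\frac{\alpha(u(t))+\alpha(u(-t))}2 .
\]
If $U_R\ne U$, then $\alpha_R$ is smooth at $u_0$, so $\varphi(\alpha_R)=0$. A vector $v\in U$ projects to the vector with coordinates $(\ip v{w_0},\ip v{u_0}\sin t)$ in the orthonormal pair $w_0$, $u_0\sin t-e\cos t$. Put $\mu(v)=\ip v{u_0}/\ip v{w_0}$. For $U_R=U$ and small $t>0$ we obtain
\[
\alpha_R(u(\pm t))\equiv\arctan\bigl(\mu(n_R)\sin t\bigr)-\arctan\bigl(\mu(n_R')\sin t\bigr)\pmod\pi .
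\]
Hence $\varphi(\alpha_R)=\mu(n_R)-\mu(n_R')$.

Insert this in \eqref{phi} and let $u_0\to n$. Then $\mu(n)=\mu(-n)$ is unbounded, while $\mu(v)$ stays bounded for $v$ not parallel to $n$. So the total coefficient of $\mu(n)$ is zero. For a pair $(F,R)$, the outer normal of $F$ is $n_R$ if $\sigma\tau=1$, and is $n_R'$ if $\sigma\tau=-1$. This proves \eqref{Had}.

\medskip\noindent{\it Step 3. The contradiction.}
Let $u_1\in U$ be normal to the linear span of $M$. Every vector can be written uniquely as $u=\lambda u_1+e-\xi n$ with $e\in E$. By Fubini's theorem, for almost every $(e,\xi)$ the relation \eqref{Had} holds for almost every $\lambda$.

For large $\lambda$, the hyperplane $u^\perp$ misses every $R$ in \eqref{Had} that is not contained in $u_1^\perp$. The remaining pairs with $h\ne0$ are those in \eqref{J}, and together they contribute the integral of $J$ over
\[
M\cap u^\perp=\{y\in M\colon\ip ey=\xi\}.
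\]
The remaining pairs with $h=0$ have $R\subset E$. For them $R\cap u^\perp=R\cap e^\perp$, which does not depend on $\xi$.

So for almost every $e$, the integral of $J$ is a constant function of $\xi$ almost everywhere. It vanishes for large $|\xi|$, so this constant is zero. The Fourier transform of $J$ therefore vanishes, and $J=0$ almost everywhere. This contradicts the choice of $M$. \qed

\section{The main result}

\begin{thm}\label{main}
Let $2\le k<d$, and let $o$ be an interior point of a convex body $K\subset\R^d$. Then $o$ is $k$-universal if and only if $d=3$, $k=2$, and one of the following holds:
\begin{itemize}
\item[(i)] $K$ is a tetrahedron;
\item[(ii)] $K$ is a pentahedron with two parallel facets;
\item[(iii)] $K$ is a parallelepiped or an affinely regular octahedron, and $o$ is its centre;
\item[(iv)] an affine map takes $(K,o)$ to $(W(a,b),(1,1,0))$, where $a,b$ satisfy \eqref{ab}.
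\end{itemize}
In every other case, a nonempty open set of $k$-flats through $o$ cut $K$ in non-tilers.
\end{thm}

\pf In cases (i), (ii) and (iv), every proper section through $o$ is a triangle, a quadrilateral, or a pentagon with two parallel sides. For (iv) this was shown in the proof of Lemma~\ref{lem-W}, and the property is affinely invariant. In case (iii), these sections are centrally symmetric and have at most six sides. Theorem~\ref{thm-R} and Lemma~\ref{lem-closed} show that $o$ is universal.

Conversely, let $o$ be $k$-universal, and take it as the origin. By Lemma~\ref{lem-closed}, $K$ is a polytope, and Theorem~\ref{thm-high} gives $k=2$. For $d=3$ the list follows from Theorems~\ref{thm-hex} and~\ref{thm-nohex}. It remains to exclude $d\ge4$, and by taking a section we may assume that $d=4$.

Every hyperplane section through $o$ is then in the list. In particular, its facets fall into at most four parallel classes. Let $R=F\cap F'$ be a ridge of $K$, and let $H$ be its linear span. Choose hyperplanes $H_j\to H$ through $o$ that contain no vertex and cut the relative interior of $R$. Passing to a subsequence, we may assume that the same facets of $K$ give the facets of each $K\cap H_j$, with the same pairs parallel.

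The inequalities of these facets also define $K\cap H$. Those of $F$ and $F'$ give non-parallel facets of $K\cap H_j$, but they coincide on $H$. Thus $K\cap H$ has at most three parallel classes of facets, and has fewer facets than $K\cap H_j$. Being bounded, $K\cap H$ is a parallelepiped. So each $K\cap H_j$ has more than six facets and is an octahedron. But polytopes with six vertices cannot converge to one with eight.

The last assertion follows from Lemma~\ref{lem-closed}. \qed

\begin{cor}\label{cor-three}
A convex body in $\R^3$ with three non-collinear universal points is a tetrahedron or a pentahedron with two parallel facets. Two universal points do not suffice.
\end{cor}

\pf In case (iii) the universal point is unique. In case (iv), Step 3 of the proof of Theorem~\ref{thm-nohex} and a dilation show that the universal points of $W(a,b)$ are exactly the points $(t,t,0)$ with
\[
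\frac{ab(a+b)}{a^2+ab+b^2}\le t<\min\{a,b\}.
\]
They form a segment of positive length. \qed

Theorem~\ref{thm-Wang} is immediate from this corollary. We can also remove both convexity and the restriction on dimension from its statement.

\begin{cor}\label{cor-nonconvex}
Let $2\le k<d$, and let $P\subset\R^d$ be a finite union of convex $d$-polytopes. All $k$-sections of $P$ are tilers homeomorphic to a ball if and only if $d=3$ and $P$ is a tetrahedron or a convex pentahedron with two parallel facets.
\end{cor}

\pf Sufficiency follows from Theorem~\ref{main}, since the facets of these polyhedra are triangles or quadrilaterals. For necessity, Theorem~\ref{thm-high} gives $k=2$, and by Theorem~\ref{main} and Corollary~\ref{cor-three} it is enough to show that $P$ is convex. This is a case of Aumann's criterion~\cite{Aum36}, and we recall the argument.

Suppose that a point $z\notin P$ lies between interior points $x,y$. In a plane through $x,y$ the section is a polygonal disc. So all paths in it from $x$ to $y$ turn about $z$ through the same angle, an odd multiple of $\pi$. The disc has a simply connected neighbourhood missing $z$. Hence this angle stays constant as the oriented plane rotates about the line $xy$. A half-turn restores the plane with its orientation reversed, so the angle equals its negative, which is impossible. \qed

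For $k=2$ our results do not cover multiple tilings, or non-convex polyhedra whose sections may be disconnected or have holes.

\begin{thebibliography}{99}

\bibitem{Aki07} J. Akiyama, Tile-makers and semi-tile-makers, Amer. Math. Monthly 114 (2007), 602--609.

\bibitem{Aum36} G. Aumann, On a topological characterization of compact convex point sets, Ann. of Math. (2) 37 (1936), 443--447.

\bibitem{Bol63} B. Bollob\'as, Filling the plane with congruent convex hexagons without overlapping, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 6 (1963), 117--123.

\bibitem{BK99} D. Bremner and V. Klee, Inner diagonals of convex polytopes, J. Combin. Theory Ser. A 87 (1999), 175--197.

\bibitem{Deb80} H. E. Debrunner, \"Uber Zerlegungsgleichheit von Pflasterpolyedern mit W\"urfeln, Arch. Math. 35 (1980), 583--587.

\bibitem{GP20} A. Garber and I. Pak, Concrete polytopes may not tile the space, arXiv:2003.04667.

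\bibitem{Kle59} V. Klee, Some characterizations of convex polyhedra, Acta Math. 102 (1959), 79--107.

\bibitem{LM95} J. C. Lagarias and D. Moews, Polytopes that fill $\R^n$ and scissors congruence, Discrete Comput. Geom. 13 (1995), 573--583.

\bibitem{Niv78} I. Niven, Convex polygons that cannot tile the plane, Amer. Math. Monthly 85 (1978), 785--792.

\bibitem{Rao17} M. Rao, Exhaustive search of convex pentagons which tile the plane, arXiv:1708.00274.

\bibitem{Rei18} K. Reinhardt, \"Uber die Zerlegung der Ebene in Polygone, Dissertation, Frankfurt am Main, 1918.

\bibitem{Wan11} D. G. L. Wang, On universal tilers, arXiv:1109.0813.

\bibitem{Wan13} D. G. L. Wang, Determining all universal tilers, Discrete Comput. Geom. 49 (2013), 302--316.

\bibitem{Zon18} C. Zong, Can you pave the plane nicely with identical tiles, arXiv:1803.06610.

\end{thebibliography}

\end{document}
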